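# On varieties $X\subset\mathbb P^N$ such that through $n$ points passes a multisecant space of given dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge1$, $n\ge2$, $q\ge n-1$ and $d\ge q+2$ be integers. We study the $r$-dimensional projective varieties $X$, and more generally the unions of analytic germs, such that

- $n$ general points of $X$ belong to a set of $d$ points of $X$ in general position in a $\mathbb P^q$;
- the span of $X$ has the largest dimension compatible with this property.

We compute this dimension and, for $r\ge2$, determine all the extremal cases. Outside an explicit range where no constraint exists, $X$ is a hypersurface in one of the varieties $n$-covered by rational normal curves introduced by Pirio and Trépreau. There is one exception, for $q=2n-2$ and $d=2n$, given by K3 surfaces and Mukai varieties in their quadratic Veronese embedding.

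The algebraization of webs of maximal rank in codimension $r\ge2$ is thus a property of linear functional equations with arbitrary coefficients, and does not depend on Abel's theorem. A vector-valued version of the method treats abelian relations of degree $p$ with $0<p<r$. Under a numerical condition on $d$, the webs of maximal $p$-rank are parallelizable.

## 1. Introduction

### 1.1. Secant systems

Pirio and Trépreau [PT1] introduced the class $\mathcal X_{r+1,n}(q)$. It consists of the varieties of dimension $r+1$ that contain a rational normal curve of degree $q$ through $n$ general points and whose span has the largest possible dimension, denoted $\pi_{r,n}(q)$. They used these varieties in [PT2] to solve the Chern–Griffiths problem on webs of maximal rank.

Both papers start from a very particular source of linear dependence between points: a rational normal curve in the first, an abelian relation in the second. We keep only the linear dependence.

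Fix integers $r\ge1$, $n\ge2$, $q\ge n-1$ and $d\ge q+2$. Everything is complex and holomorphic.

**Definition 1.1.** A *secant system* of type $(r,n,q,d)$ consists of a ball $B$ of dimension $rn$, maps $u_j:B\to V_j$ to balls of dimension $r$, and maps $\kappa_j:V_j\to\mathbb P^N$, for $j=1,\dots,d$, such that:

1. any $n$ of the maps $u_j$ define a local isomorphism of $B$ to the product of their targets;
2. for each $x\in B$, the $d$ points $\kappa_j(u_j(x))$ span a $q$-plane, and any $q+1$ of them are independent;
3. the sets $\kappa_j(V_j)$ together span $\mathbb P^N$.

We freely replace $B$ and the $V_j$ by smaller balls.

Let $X\subset\mathbb P^N$ be irreducible and nondegenerate, of dimension $r$. We say that $X$ *has a secant family* of type $(r,n,q,d)$ if there is an irreducible subvariety of $X^d$ that dominates each product of $n$ factors and whose general member satisfies condition 2. A general germ of dimension $rn$ in this subvariety is then a secant system.

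### 1.2. The bound

We shall need a vector-valued form of the definition. A subspace $M\subset E_1\oplus\dots\oplus E_d$ is *uniform of order $a$* if it projects isomorphically onto the sum of any $a$ factors. For a set $I$ of indices, $M(-I)$ denotes the subspace of $M$ where the components indexed by $I$ vanish.

**Definition 1.2.** A *system of rank $s$* consists of maps $u_j$ satisfying condition 1 and a vector space $E\subset\bigoplus_j\mathcal O(V_j)^s$ such that, for each $x\in B$, the values $(f_j(u_j(x)))_j$, $f\in E$, form a uniform subspace of order $q+1$ of $(\mathbb C^s)^d$.

After lifting the $\kappa_j$ to $\mathbb C^{N+1}$, a secant system is the same thing as a system of rank $1$. The space $E$ is then the space of linear forms on $\mathbb C^{N+1}$.

Write
$$q=\rho(n-1)+m-1,\quad 1\le m\le n-1,\qquad n_k=q+1-k(n-1),$$
so that $n_\rho=m$. Summing binomial coefficients puts the formula of [PT1, Théorème 1.2] in the form
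$$\pi_{r,n}(q)+1=\sum_{k=0}^{\rho}\binom{k+r-1}{r-1}\,n_k .$$

**Theorem 1.3.** *A system of rank $s$ satisfies $\dim E\le s\,(\pi_{r,n}(q)+1)$. In particular, a secant system satisfies $N\le\pi_{r,n}(q)$.*

The proof adapts the count of jets in [CG] and sets up our notation. Fix $x\in B$ and put
$$y_j=u_j(x),\qquad T=T_xB,\qquad T_j=T_{y_j}V_j,\qquad A_j=T_j^*\subset T^*.$$
By condition 1, $T\subset\bigoplus T_j$ is uniform of order $n$.

**Lemma 1.4.** *Let $F$ be a vector space and let $\sigma_j\in A_j^{\otimes k}\otimes F$ have sum zero in $T^{*\otimes k}\otimes F$. If at most $k(n-1)+1$ of the $\sigma_j$ are nonzero, then all are zero.*

*Proof.* Fix $j$ and divide the other nonzero terms into $k$ groups $I_1,\dots,I_k$ of at most $n-1$ indices. A vector of $T(-I_i)$ can have any prescribed component in $T_j$. Evaluating the sum on $k$ such vectors gives $\sigma_j=0$. ∎

*Proof of Theorem 1.3.* Let $F^k\subset E$ consist of the $f$ such that each $f_j$ vanishes to order at least $k$ at $y_j$. Taking leading terms, which we call *symbols*, gives
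$$G^k:=F^k/F^{k+1}\subset\bigoplus_j S^kA_j\otimes\mathbb C^s .$$
For each set $J$ of $q+2$ indices there are invertible holomorphic matrices $c_j$ on $B$ with $\sum_{j\in J}c_j\,f_j\circ u_j=0$ for all $f\in E$. Hence $\sum_{j\in J}c_j(x)\sigma_j=0$ for $\sigma\in G^k$.

Suppose that $\sigma$ vanishes on a set $I$ of $\max(n_k,0)$ indices. Take $J$ containing $I$ and any other given index $j$. Lemma 1.4 gives $\sigma_j=0$. So $G^k$ injects into the sum of any $n_k$ factors if $k\le\rho$, and $G^k=0$ if $k>\rho$. ∎

A system is *extremal* if equality holds in Theorem 1.3. In that case $G^k$ is uniform of order $n_k$, for $0\le k\le\rho$ and for every $x$.

### 1.3. Examples

**Systems of curve type.** Let $Y\in\mathcal X_{r+1,n}(q)$ and let $C$ be a general curve of its $n$-covering family. By [PT1, Théorèmes 2.9 et 2.11], $Y$ is smooth along $C$, the normal bundle is $\mathcal O(n-1)^{\oplus r}$, and the curves near $C$ form a manifold $B$ of dimension $rn$ with tangent space $H^0(N_CY)$. Any $d$ germs of hypersurfaces transverse to $C$ at distinct points therefore give an extremal secant system. So the bound is attained for all values of the parameters.

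In general, we say that a secant system is *of curve type* if there is a variety $Y\in\mathcal X_{r+1,n}(q)$ in $\mathbb P^N$ such that the $\kappa_j$ immerse the $V_j$ as hypersurfaces of $Y$, and the $d$ points of each member lie on a rational normal curve of degree $q$ contained in $Y$.

**Systems of Mukai type.** Here a *Mukai variety* means a reduced arithmetically Gorenstein variety $V\subset\mathbb P^{r+n-1}$ of dimension $r$ with $h$-vector $(1,n-1,n-1,1)$. Its degree is $2n$. Examples are K3 surfaces of genus $n+1$ and the Fano manifolds of coindex three [Mu].

Suppose that a general $\mathbb P^{n-1}$ meets $V$ in points in general position, as it does when $V$ is irreducible. These $2n$ points impose $2n-1$ conditions on quadrics, and so do any $2n-1$ of them. Moreover
$$h^0(\mathcal O_V(2))=(2n-1)+rn+\binom{r+1}{2}=\pi_{r,n}(2n-2)+1 .$$
The linear sections of $V$, in the quadratic Veronese embedding $v_2(V)$, thus form an extremal system of type $(r,n,2n-2,2n)$. We say that it is *of Mukai type*. When the $2n$ points do not lie on a rational normal curve of $\mathbb P^{n-1}$, its conormal spaces differ from those of a system of curve type; see Chapter 2.

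**The unconstrained range.** If $q=n-1$, then $\pi_{r,n}(q)=r+n-1$. Any $d$ germs transverse to a $\mathbb P^{n-1}\subset\mathbb P^{r+n-1}$ at points in general position form an extremal system.

If $d=q+2$ and $q\le2n-3$, then $N=\pi_{r,n}(q)$ equals $q+r(q-n+2)$. Take $d$ points in general position in a $q$-plane $P$, and through them arbitrary germs with general tangent spaces. Any $q-n+2$ of these tangent spaces form a direct sum decomposition of the normal space to $P$. By the implicit function theorem, the dependent $d$-tuples form a manifold of dimension $rn$ satisfying condition 1. We again obtain an extremal system.

In these two cases extremality imposes nothing on the germs.

### 1.4. Statements of the main results

The examples above are the only ones.

**Theorem 1.5.** *Consider an extremal secant system of type $(r,n,q,d)$ with $r\ge2$.*

1. *If $q\ge2n-1$, or if $q\ge n$ and $d\ge q+3$, it is of curve type.*
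2. *If $q=2n-2$ and $d=2n$, it is of curve type or of Mukai type.*

*All other values of $(q,d)$ lie in the unconstrained range. For $r=1$, the system is of curve type if $q\ge n$ and $d\ge q+4$.*

**Corollary 1.6.** *Let $X\subset\mathbb P^N$ be irreducible and nondegenerate of dimension $r\ge2$, with a secant family of type $(r,n,q,d)$. Then $N\le\pi_{r,n}(q)$. Suppose that equality holds.*

- *In case 1, $X$ is a hypersurface of a variety $Y\in\mathcal X_{r+1,n}(q)$.*
- *In case 2, either the same holds, or $X=v_2(V)$ for an irreducible Mukai variety $V$.*

The corollary follows at once, since each germ $\kappa_j(V_j)$ is Zariski dense in $X$.

The varieties $Y$ are listed explicitly in [PT1, Théorèmes 1.7 et 5.3] when $q\neq2n-3$ or $n=2$. For $n=q=3$ they are rational normal scrolls or twisted cubics over Jordan algebras [PR]. We do not describe $\mathcal X_{r+1,n}(2n-3)$ further.

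For $n=2$ the variety $Y$ is a Veronese variety, by Bompiani's theorem [PT1, Théorème 1.5]. The corollary then reads as follows. If two general points of $X$ lie on a $(q+2)$-secant $q$-plane, in the above sense, then $N+1\le\binom{r+1+q}{q}$. For $r\ge2$, equality holds only for the $q$-th Veronese image of a hypersurface of $\mathbb P^{r+1}$. For $q=1$ this is the classical trisecant lemma.

Case 2 characterizes K3 surfaces and Mukai varieties by a local property of $2n$ germs. It is an analogue, in dimension $r\ge2$, of the Lie–Wirtinger characterization of canonical curves.

### 1.5. A relation with webs of maximal rank

The maps $u_j$ define a $d$-web of codimension $r$ on $B$. Given nowhere vanishing functions $c_j$, consider the functional equation
$$\sum_{j=1}^d c_j(x)\,f_j(u_j(x))=0 .$$
The proof of Theorem 1.3 bounds the dimension of its space of solutions by $\pi_{r,n}(d-2)+1$. When equality holds, the solutions form an extremal system with $q=d-2$. For $r\ge2$ and $d\ge2n$, Theorem 1.5 therefore determines the web, whatever the coefficients $c_j$ may be.

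An *abelian relation of degree $p$* is a $d$-tuple of $p$-forms $\omega_j$ on the $V_j$ with $\sum u_j^*\omega_j=0$. The *$p$-rank* is the dimension of the space of these relations. Hénaut [He] found its optimal upper bound. For $p\ge1$ and $q=d-p(n-1)-2\ge n-1$, this bound is
$$\binom rp\,(\pi_{r,n}(q)+1).$$

For $p=r$, a web attaining the bound gives an extremal secant system. In that case the construction of $Y$ is due to Bol and Trépreau [Tr] for $r=1$, $n\ge3$, and to Hénaut and Pirio–Trépreau for $r\ge2$; see [PT2]. Exceptional planar webs give extremal systems with $(r,n)=(1,2)$ and $d=q+3$ that are not of curve type. So the last assertion of Theorem 1.5 is sharp for $n=2$. We leave open the cases $r=1$, $d\le q+3$, which include the classification of those webs.

For $0<p<r$, Goldberg [Go] studied the case $p=1$, $n=2$. We know of no general description of the extremal webs. They turn out to be rigid.

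**Theorem 1.7.** *Let $0<p<r$ and $d\ge(p+1)(n-1)+3$. If $n\ge3$, assume that $n-1$ does not divide $d-1$. A $d$-web of codimension $r$ in dimension $rn$ has maximal $p$-rank if and only if it is locally isomorphic to the web on $(\mathbb C^r)^n$ given by*
$$u_j=x_0+t_jx_1+\dots+t_j^{\,n-1}x_{n-1},$$
*where $t_1,\dots,t_d$ are distinct constants.*

We do not settle the excluded congruence class. It is the class $q\equiv-1$ modulo $n-1$, which contains the exceptional value $q=2n-3$ of [PT1].

### 1.6. Remarks on the method

Passing from the maps $\kappa_j$ to a family of rational normal curves is the method of Poincaré and Blaschke, developed in [Tr] and [PT2]. The degree count that we use for $r=1$ follows the idea of Bol and Trépreau. For $r\ge2$ we use instead the symmetry of second derivatives of the filtration $F^k$, which needs no information on the coefficients $c_j$.

Chapter 2 determines the conormal spaces. Chapter 3 constructs the variety $Y$. Chapter 4 constructs a map of $B$ to a Grassmannian and treats the Mukai case. Chapter 5 proves Theorem 1.7. Two lemmas of linear algebra are proved in the Appendix.

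## 2. The conormal spaces

### 2.1. Introduction

Throughout this chapter the system is extremal, of rank $s$, and satisfies one of the conditions
$$\text{(a)}\ \ q\ge2n-2,\qquad\qquad\text{(b)}\ \ q\ge n\ \text{ and }\ d\ge q+3 .$$

The $F^k$ have constant dimension, so they are subbundles of the trivial bundle $B\times E$. Let $f$ be a section of $F^k$, $k\ge1$, with symbol $\sigma$, and let $\xi\in T$ have components $\xi_j\in T_j$. Differentiating the Taylor expansion of $f_j$ at $u_j(x)$ shows that
$$\partial_\xi f\in F^{k-1},\quad\text{with symbol }-\iota_\xi\sigma. \tag{2.1}$$
Here $(\iota_\xi\sigma)_j$ is the derivative of the polynomial $\sigma_j$ in the direction $\xi_j$. In particular $\iota_\xi G^k\subset G^{k-1}$.

Products of $d$-tuples are taken componentwise.

### 2.2. The tensor structure

**Proposition 2.1.** *There are holomorphic identifications of all the $A_j$ with one bundle $A$ of rank $r$, and uniform subspaces $U\subset\mathbb C^d$ of order $n$ and $M_k\subset(\mathbb C^s)^d$ of order $n_k$, depending on $x$, such that*
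$$T=A^*\otimes U,\qquad G^k=S^kA\otimes M_k,\qquad U\,M_k\subset M_{k-1}.$$

*Proof.* If $I$ has $n-1$ elements and $j,l\notin I$, the space $T(-I)$ defines an isomorphism $\theta^I:T_j\to T_l$. We first show that $\theta^I$ is independent of $I$ up to a scalar. We may assume $r\ge2$, and it is enough to compare two sets $I,I'$ with $|I\cup I'|=n$. Put $\phi=(\theta^I)^{-1}\theta^{I'}$.

*Case (b).* Choose a set $J$ of $n_1-1$ indices disjoint from $I\cup I'\cup\{j,l\}$. This uses $q+3$ indices in all. For $\sigma\in G^1(-J)$ and $\xi\in T(-I)$, the element $\iota_\xi\sigma\in G^0$ vanishes on the $q$ indices of $I\cup J$. Its components at $j$ and $l$ are therefore related by an invertible matrix $\Lambda$ independent of $\sigma$ and $\xi$:
$$\sigma_l\circ\theta^I=\Lambda\sigma_j .$$
Likewise $\sigma_l\circ\theta^{I'}=\Lambda'\sigma_j$. Hence $\sigma_j\circ\phi=\Lambda^{-1}\Lambda'\sigma_j$. Since $\sigma_j\in\mathrm{Hom}(T_j,\mathbb C^s)$ is arbitrary, $\phi$ preserves every hyperplane. So it is a scalar.

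*Case (a).* Choose a set $J$ of $n_2-1$ indices disjoint from $I\cup I'\cup\{j,l\}$. Then choose a set $R$ of $n-1$ indices disjoint from $I\cup J\cup\{j,l\}$. This is possible because $|I\cup J\cup R|=q$. Contract $\sigma\in G^2(-J)$ with vectors of $T(-I)$ and $T(-R)$. As before,
$$\sigma_l(\theta^Iv,\theta^Rw)=\Lambda\,\sigma_j(v,w)\qquad(v,w\in T_j).$$
The right side is symmetric and $\sigma_l$ is an arbitrary symmetric form. Hence $\theta^Iv\cdot\theta^Rw=\theta^Iw\cdot\theta^Rv$ in $S^2T_l$. By unique factorization, $\theta^R$ is proportional to $\theta^I$. After rescaling $\Lambda$, we get
$$\sigma_l(\theta^Iv,\theta^Iv)=\Lambda\,\sigma_j(v,v).$$
The same holds for $I'$, with the same $J$ and some matrix $\Lambda'$. So $\sigma_j(\phi v,\phi v)=\Lambda^{-1}\Lambda'\sigma_j(v,v)$. Taking for $\sigma_j$ the square of a linear form times a vector, we see again that $\phi$ is a scalar.

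Now put $A=A_1$ and identify each $T_j$ with $A^*$ by one of these isomorphisms. For $1\notin I$, the space $T(-I)$ has the form $A^*\otimes\nu_I$ with $\nu_I\in\mathbb C^d$. These spaces span $T$. So $T=A^*\otimes U$, and $U$ is uniform because $T$ is.

Finally let $M_k=\{\mu:\ U^k\mu\subset G^0\}$. Contracting $k$ times gives $G^k\subset S^kA\otimes M_k$. An element $\mu\in M_k$ that vanishes on $n_k$ indices is zero. Indeed, given another index $j$, multiply $\mu$ by $k$ elements of $U$ that do not vanish at $j$, so as to obtain an element of $G^0$ with $q+1$ zeros. Since $G^k$ is uniform of order $n_k$, the inclusion is an equality and $M_k$ is uniform. The inclusion $UM_k\subset M_{k-1}$ is clear. ∎

### 2.3. Points on a rational normal curve

Let $\mathcal P_e$ be the space of polynomials in one variable $z$ of degree at most $e$. Given distinct numbers $t_1,\dots,t_d$ and $e<d$, we view $\mathcal P_e$ in $\mathbb C^d$ by evaluation.

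The space $U$ defines $d$ points of $\mathbb P^{n-1}$. They lie on a rational normal curve exactly when $U=\alpha\mathcal P_{n-1}$ for some $t_j$ and some $\alpha\in(\mathbb C^*)^d$. We then say that $U$ is *rational*. For a system of curve type, $U$ is rational, since the normal bundles of the curves are $\mathcal O(n-1)^{\oplus r}$.

**Corollary 2.2.** *Let $s=1$. In case 1 of Theorem 1.5, and under (b) for any $r$, the space $U$ is rational. In these cases, and in case 2 when $U$ is rational for all $x$, there are holomorphic identifications*
$$T=A^*\otimes\mathcal P_{n-1},\qquad G^1=A\otimes\mathcal P_{q-n+1},\qquad G^0=\mathcal P_q ,$$
*under which contraction is multiplication of polynomials, and the $j$-th projections are proportional to evaluation at $t_j(x)$.*

*Proof.* Under (b), apply Lemma A.2 to $UM_1\subset M_0$. If $d=q+2$ and $q\ge2n-1$, apply it to $UM_2\subset M_1$. In case 2, $M_2$ is a line spanned by a vector with no zero component. In each case the inclusions $UM_k\subset M_{k-1}$ that we need are equalities for reasons of dimension. It remains to rescale the components. ∎

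## 3. Systems of curve type

### 3.1. The family of rational normal curves

Assume $s=1$, $q\ge n$, and that we have the identifications of Corollary 2.2. Put $W=E^*$, so that $\mathbb P^N=\mathbb P(W)$. Let $P\subset W$ be the annihilator of $F^1$. It is the dual of $G^0=\mathcal P_q$.

Let $\kappa(x,t)\in P_x$ be evaluation at $t$. As $t$ varies, it describes a rational normal curve $C(x)$ of degree $q$, which passes through the $d$ points $\kappa_j(u_j(x))$.

**Proposition 3.1.** *If $r\ge2$, or if $r=1$ and $d\ge q+4$, the map $B\times\mathbb C\to\mathbb P(W)$ defined by $\kappa$ has constant rank $r+1$.*

*Proof.* Let $\Phi$ be a section of $P$, and let $f$ be a section of $F^1$ with symbol $\sigma$. Differentiating $\langle f,\Phi\rangle=0$ and using (2.1) gives
$$\langle f,\partial_\xi\Phi\rangle=\Phi(\iota_\xi\sigma). \tag{3.1}$$
View $\xi\in T$ as a polynomial with values in $A^*$. By (3.1), $\partial_\xi\kappa(x,t)$ lies in $P$ if and only if $\xi(t)=0$. The rank is therefore at least $r+1$.

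It remains to show that, when $\xi(t)=0$, the vector $\Phi_\xi=\partial_\xi\kappa$ lies in the span of $\kappa$ and $\partial_t\kappa$. Equivalently, $\Phi_\xi$ must kill every polynomial with a double zero at $t$.

Suppose $r\ge2$ and fix $t$. Take vector fields $\xi=\alpha\otimes g$ and $\eta=\beta\otimes g'$, with $\alpha,\beta$ independent and $g(t)=g'(t)=0$. Apply (3.1) to the identity $\partial_\eta\Phi_\xi-\partial_\xi\Phi_\eta=\partial_{[\eta,\xi]}\kappa$. This gives
$$\Phi_\xi(\iota_\eta\sigma)-\Phi_\eta(\iota_\xi\sigma)=(\iota_{[\eta,\xi]}\sigma)(t).$$
Choose $\sigma=b\otimes g''$ with $b(\alpha)=0$, $b(\beta)=1$ and $g''(t)=0$. We obtain $\Phi_\xi(g'g'')=0$. Since $q\ge n$, the products $g'g''$ span the polynomials of $\mathcal P_q$ with a double zero at $t$. This proves the claim.

Suppose $r=1$. Fix $x$, $g\in\mathcal P_{n-2}$ and $g'\in\mathcal P_{q-2}$, and put $\xi=(z-t)g$. Then $\Phi_\xi\big((z-t)^2g'\big)$ is a polynomial in $t$ of degree at most $q+3$. It vanishes at each $t_j$, because the point $[\kappa(x,t_j(x))]$ is constant along the fibres of $u_j$. As $d\ge q+4$, it vanishes identically. ∎

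### 3.2. Algebraicity

Let $Y$ be the Zariski closure of the union of the curves $C(x)$. It is irreducible and spans $\mathbb P^N$. We claim that $\dim Y=r+1$.

Fix $k\ge1$ and $x_0\in B$. Near each point of $C(x_0)$, the image of $\kappa$ is a germ of manifold of dimension $r+1$. At $kq+2$ distinct points, choose hypersurfaces of these germs transverse to $C(x_0)$. Intersecting with $C(x)$ defines submersions on $B$ whose kernels have the form $\{\xi:\xi(t)=0\}$, for distinct values of $t$. They satisfy condition 1.

In the $k$-th Veronese embedding we obtain a secant system of type $(r,n,kq,kq+2)$. It has the same span as $v_k(Y)$, since its members span the curves $v_k(C(x))$. By Theorem 1.3, the Hilbert function of $Y$ at $k$ is at most $\pi_{r,n}(kq)+1=O(k^{r+1})$. This proves the claim.

The $n$-tuples of points lying on one curve $C(x)$ fill an open subset of $Y^n$, since $\xi\mapsto(\xi(t))$, taken at $n$ distinct values of $t$, is an isomorphism. By [PT1, §2.2] this suffices to give $Y\in\mathcal X_{r+1,n}(q)$. Each $\kappa_j$ is an immersion, since $G^1\to A_j$ is onto. So the system is of curve type.

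This proves Theorem 1.5, except in case 2 when $U$ is not rational.

**Remark 3.2.** Under (b), we used extremality only through the dimension of $G^1$ and, at the very end, the value of $N$. Suppose merely that the tangent spaces at the $d$ points of one member span a space of the maximal dimension $q+r(q-n+2)$, with $d\ge q+4$ if $r=1$. Then the germs still lie in an $(r+1)$-dimensional variety that is $n$-covered by rational normal curves of degree $q$.

## 4. Grassmannization

### 4.1. Introduction

Put $\mathcal O=\bigoplus_j\mathcal O(V_j)$. The next theorem extracts a $\rho$-th root from the last step $F^\rho$ of the filtration.

**Theorem 4.1.** *Consider an extremal system of rank $s$, with $r\ge2$, satisfying (a) or (b). Assume that $m\le n-2$ or $n=2$. Then there are a subspace $H\subset\mathcal O$ of dimension $r+n$ and a subspace $\mathcal M\subset\mathcal O^s$ with the following properties.*

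1. *Evaluation defines immersions $\varphi_j:V_j\to\mathbb P(H^*)=\mathbb P^{r+n-1}$. The points $\varphi_j(u_j(x))$ span an $(n-1)$-plane $\Pi_x$, transverse to each $\varphi_j(V_j)$. The map $x\mapsto\Pi_x$ is a local isomorphism to the Grassmannian.*
2. *We have $H^\rho\mathcal M\subset E$.*
3. *In Proposition 2.1 one can take for $A$ the space of $h\in H$ vanishing on $\Pi_x$, identified with $A_j$ by $h\mapsto dh_j(y_j)$. Evaluation at $(y_1,\dots,y_d)$ then identifies $H/A$ with $U$ and $\mathcal M$ with $M_\rho$.*

We write $M=M_\rho$, so that $F^\rho=G^\rho=S^\rho A\otimes M$. For $a\in A_x\setminus\{0\}$, let
$$\mathcal K(x,a)=a^\rho\otimes M_x\subset E .$$
This defines a holomorphic map from the projective bundle $\mathbb P(A)$ to a Grassmannian of $E$.

### 4.2. The fibres of $\mathcal K$

**Lemma 4.2.** *The kernel of $d\mathcal K$ at $(x,a)$ projects isomorphically onto $a^\perp\otimes U\subset T$.*

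*Proof.* Let $a$ and $\mu$ be local sections of $A$ and $M$, with $a$ nowhere zero, and put $f=a^\rho\mu$. By (2.1), $\partial_\xi f$ lies in $F^\rho$ for every $\mu$ exactly when $\xi\in a^\perp\otimes U$. Moreover $\mathcal K$ is an immersion on the fibres of $\mathbb P(A)$. So it suffices to show that each $\xi\in a^\perp\otimes U$ lifts to the kernel.

For such $\xi$ put $\Phi_\xi=\partial_\xi f\in S^\rho A\otimes M$. If $\xi,\eta$ are vector fields in $a^\perp\otimes U$, then (2.1) gives
$$\iota_\eta\Phi_\xi-\iota_\xi\Phi_\eta=\iota_{[\eta,\xi]}f=\rho\,a^{\rho-1}c\,\mu ,$$
where $c=a([\eta,\xi])\in U$ does not depend on $\mu$.

At the point $x$, take $\xi=\alpha\otimes\nu$ with $\nu$ vanishing on a set $I$ of $n-1$ indices. Such vectors span $a^\perp\otimes U$. Take $\eta=\beta\otimes\nu'$ with $\beta\in a^\perp$ and $\nu'$ without zero component. For $j\in I$ the identity becomes
$$(\iota_\beta\Phi_\xi)_j=\lambda_j\,a^{\rho-1}\mu_j,\qquad\lambda_j=\rho\,c_j/\nu'_j .$$

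Since $|I|\ge m$, the space $M$ injects into its components indexed by $I$. It follows that $\iota_\beta\Phi_\xi\in a^{\rho-1}\otimes M$, and that multiplication by $(\lambda_j)_{j\in I}$ preserves the projection of $M$. Now either $|I|>m$ or $|I|=1$. By Lemma A.1, the $\lambda_j$ are all equal.

Thus $\iota_\beta\Phi_\xi=\lambda(\beta)\,a^{\rho-1}\mu$ for all $\beta\in a^\perp$. Hence
$$\Phi_\xi\equiv a^{\rho-1}b\,\mu\pmod{a^\rho\otimes M},$$
with $b\in A$ independent of $\mu$. Correcting the variation of $a$ by $-b/\rho$ gives the required lift. ∎

### 4.3. Proof of Theorem 4.1

*Extraction of the root.* By Lemma 4.2, $\mathcal K$ has constant rank. The image under $u_j$ of its fibre through $(x,a)$ is a germ of smooth hypersurface $D_j(x,a)\subset V_j$, with conormal $a$ at $y_j$. The space $\mathcal K(x,a)$ lies in $F^\rho_{x'}$ for every point $(x',a')$ of that fibre. So the $j$-th components of its elements vanish to order $\rho$ along $D_j(x,a)$.

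For each $j$, choose a section $\mu^j$ of $M$ whose $j$-th component has first coordinate $1$. The first coordinate of the function $(a^\rho\mu^j)_j$ is then the $\rho$-th power of an equation of $D_j(x,a)$. Let $h_j(a)$ be its unique $\rho$-th root with differential $a$ at $y_j$.

Since $\mathbb P(A_x)$ is compact, this root is defined on a neighbourhood of $y_j$ independent of $a$. It is holomorphic in $x$, and holomorphic and homogeneous of degree $1$ in $a\neq0$. As $r\ge2$, it is linear in $a$. In the same way, $(a^\rho\mu)_j/h_j(a)^\rho$ is holomorphic and homogeneous of degree $0$ in $a$, hence independent of $a$. We obtain
$$\mathcal K(x,a)=h(a)^\rho\,\mathcal M_x ,$$
where $h:A_x\to\mathcal O$ is linear and $\mathcal M_x\subset\mathcal O^s$ maps isomorphically onto $M_x$ by evaluation.

*Normalization.* Along a fibre of $\mathcal K$, the space $h(a)^\rho\mathcal M_x$ is constant. The hypersurfaces $D_j$ are constant too, so $h(a)$ changes only by a unit of $\mathcal O$. Since $r\ge2$, the spaces $a^\perp\otimes U$ span $T$. Hence there is a $1$-form $\lambda$ on $B$, with values in $\mathcal O$, such that
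$$\partial_\xi e+\lambda(\xi)\,e\in\mathcal M_x$$
for every $\xi$ and every section $e$ of $\mathcal M_x$. Integrating $\lambda$ along the rays from a point $x_0$ gives units $g_x$ with $g_x\mathcal M_x=\mathcal M_{x_0}=:\mathcal M$.

Replace $h$ by $g_x^{-1/\rho}h$, and rescale the identifications $A_j\simeq A$ so that $dh_j(a)=a$ still holds. Now $\mathcal K(x,a)=h(a)^\rho\mathcal M$.

A function $w\in\mathcal O$ with $w\mathcal M\subset\mathcal M$ satisfies the characteristic polynomial of its action on $\mathcal M$. It is therefore constant on each $V_j$, and these constants agree by Lemma A.1. It follows that the line $\mathbb C\,h(a)$ is constant along the fibres of $\mathcal K$.

*The space $H$.* For a section $a$ of $A$, the class of $\partial_\xi h(a)$ in $\mathcal O/h(A)$ depends only on the values of $a$ and $\xi$ at $x$. We have just seen that it vanishes for $\xi=\alpha\otimes\nu$ when $a(\alpha)=0$. Such tensors $a\otimes\alpha$ span the kernel of the trace. Therefore
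$$\partial_{\alpha\otimes\nu}h(a)\equiv a(\alpha)\,k(\nu)\pmod{h(A)}$$
for a linear map $k:U\to\mathcal O$, holomorphic in $x$. Differentiating $h_j(a)(u_j(x))=0$ shows that $k(\nu)$ has values $-\nu$ at $(y_1,\dots,y_d)$. So $H_x=h(A)+k(U)$ has dimension $r+n$, and it contains the first derivatives of the sections of $h(A)$.

Let $\eta=\beta\otimes\nu'$ be a nonzero decomposable vector field. Choose $a\ne0$ with $a(\beta)=0$, and $\xi=\alpha\otimes\nu$ with $a(\alpha)=1$. Then $\partial_\eta h(a)$ is a section of $h(A)$. Modulo $H_x$ we get
$$\partial_\eta k(\nu)\equiv\partial_\eta\partial_\xi h(a)=\partial_\xi\partial_\eta h(a)+\partial_{[\eta,\xi]}h(a)\equiv0 .$$
Hence $H_x=H$ does not depend on $x$.

The differential of the map $x\mapsto h(A_x)\in\mathrm{Gr}(r,H)$ is the isomorphism $A^*\otimes U\to\mathrm{Hom}(A,H/A)$ given by $k$. This proves assertions 1 and 3. It also shows that the spaces $h(A_x)$ fill an open subset of $H$. So $h^\rho\mathcal M\subset E$ for all $h\in H$, and assertion 2 follows by polarization. ∎

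### 4.4. End of the proof of Theorem 1.5

Let $s=1$, $q=2n-2$ and $d=2n$. Suppose that $U$ is not rational at some point $x$. Then $n\ge3$, $\rho=2$ and $m=1$, so Theorem 4.1 applies. The space $\mathcal M$ is spanned by a unit $e\in\mathcal O$.

Filter $S^2H$ by the order of vanishing along $\Pi_x$. The map $S^2H\to E$, $Q\mapsto Qe$, induces on the graded pieces
$$S^2U\to G^0,\qquad A\otimes U\to G^1,\qquad S^2A\to G^2 .$$
The last two maps are isomorphisms. The first is onto, since $2n-1$ points in general position in $\mathbb P^{n-1}$ impose independent conditions on quadrics.

So $S^2H\to E$ is onto, which means that $\kappa_j=v_2\circ\varphi_j$. Its kernel $J_2$ is the space of quadrics containing all the germs $\varphi_j(V_j)$. Restriction to $\Pi_x$ maps $J_2$ isomorphically onto the space of quadrics containing the set $\Gamma\subset\Pi_x$ of the $2n$ points.

The set $\Gamma$ fails to impose independent conditions on quadrics, while any $2n-1$ of its points do. It is therefore arithmetically Gorenstein [EP, Theorem 7.3], with $h$-vector $(1,n-1,n-1,1)$. By self-duality of its resolution, its ideal has no minimal generator of degree above $3$, and the number of cubic generators is $\dim K_{n-2,1}(\Gamma)$.

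Green's strong Castelnuovo lemma [Gr, Theorem 3.c.6] says that, for points in general position in $\mathbb P^{n-1}$, this Koszul group is nonzero only if the points lie on a rational normal curve. Here they do not. So the ideal of $\Gamma$ is generated by quadrics.

Let $R$ be the quotient of the symmetric algebra of $H$ by the ideal generated by $J_2$, and let $V=\mathrm{Proj}\,R$. Then $R/AR$ is the homogeneous coordinate ring of $\Gamma$. Since $V$ contains the $2n$ germs $\varphi_j(V_j)$, it has dimension $r$ and degree at least $2n$. Dividing $R/AR$ by a general linear form gives a Gorenstein algebra of length $2n$.

The multiplicity of $R$ thus equals the length of its quotient by a linear system of parameters. Hence $R$ is Cohen–Macaulay, and it is Gorenstein with the same $h$-vector as $\Gamma$. Every component of $V$ meets $\Pi_x$, and $V$ is smooth at the points of $\Gamma$. So $V$ is reduced. It is a Mukai variety, and the system is of Mukai type. ∎

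## 5. Abelian relations of intermediate degree

### 5.1. Reduction to a Grassmannian web

We prove Theorem 1.7. Put $s=\binom rp$ and $q=d-p(n-1)-2$, and let $E$ be the space of abelian relations of degree $p$.

A symbol $\sigma\in G^k$ has components in $S^kA_j\otimes\wedge^pA_j\subset A_j^{\otimes(k+p)}$, and their sum is zero. By Lemma 1.4, $\sigma=0$ as soon as it vanishes on $d-(k+p)(n-1)-1=n_k$ indices. This gives Hénaut's bound.

The web in the statement attains the bound. Indeed, let $\omega$ be a $p$-form on $\mathbb C^r$ with homogeneous coefficients of degree $k$. Then $\sum c_ju_j^*\omega=0$ for every $c\in\mathbb C^d$ orthogonal to $\mathcal P_{(k+p)(n-1)}$.

Conversely, assume that the $p$-rank is maximal. Then $E$ is an extremal system of rank $s$, and it satisfies (b). Since $m\equiv d-1$ modulo $n-1$, our hypothesis says that $m\le n-2$ or $n=2$. So Theorem 4.1 applies. We regard the $V_j$ as germs in $\mathbb P^{r+n-1}$.

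Contracting $\sum\sigma_j=0$ with vectors of $A^*\otimes U$ gives
$$G^k\subset S^kA\otimes\wedge^pA\otimes M'_k,\qquad M'_k=(U^{k+p})^\perp\subset\mathbb C^d .$$
As before, no nonzero element of $M'_k$ vanishes on $n_k$ indices. So equality holds and $M'_k$ is uniform of order $n_k$. We draw two consequences.

- Lemma A.2, applied to $UM'_1\subset M'_0$, shows that $U$ is rational.
- For every $x$, evaluation identifies the fixed space $\mathcal M$ with $\wedge^pA_x\otimes M'_\rho$.

### 5.2. The germs become linear after projection

Fix a set $I$ of $m-1$ indices and points $y_i\in V_i$ for $i\in I$. Let $B'$ be the set of $x$ such that $\Pi_x$ contains these points. Let $\mathcal M'\subset\mathcal M$ be the subspace vanishing at them. Put $n'=n-m+1\ge2$.

For $x\in B'$, evaluation gives an isomorphism $\mathcal M'\simeq\wedge^pA_x$, defined up to a scalar. For each $j\notin I$, it is proportional to evaluation at $y_j$.

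If $x,x'\in B'$ have a common point $y_j$ with $j\notin I$, the resulting map $\wedge^pA_x\to\wedge^pA_{x'}$ is therefore proportional to the $p$-th exterior power of $A_x\simeq T^*_{y_j}V_j\simeq A_{x'}$. Since $n'\ge2$, any two nearby points of $B'$ are joined by a chain of such steps. Since $0<p<r$, the representation $\wedge^p$ of $\mathrm{PGL}_r$ is projectively faithful. We thus obtain identifications of all the $\mathbb P(A_x)$, $x\in B'$, with one projective space, compatible with each $\mathbb P(T^*_{y_j}V_j)$.

Project from the span of the $y_i$, $i\in I$. We get germs $V'_j\subset\mathbb P^{r+n'-1}$ for $j\notin I$, transverse to $(n'-1)$-planes $\Pi'_x$. Renumber them $V'_1,V'_2,\dots$; there are at least three. Write $\mathbb T_y$ for the projective tangent space at $y$.

Each point $a$ of the common projective space gives a hyperplane $h_x\supset\Pi'_x$, for every $x\in B'$. The $(r-1)$-plane
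$$K_j(y_j)=h_x\cap\mathbb T_{y_j}V'_j$$
depends only on $a$ and $y_j$.

The points $y_1,\dots,y_{n'}$ vary independently, and
$$K_2(y_2)\subset h_x=\langle K_1(y_1),y_2,\dots,y_{n'}\rangle .$$
By transversality, no $V'_j$ lies in $h_x$. Moving $y_3,\dots,y_{n'}$ one after the other therefore gives $K_2(y_2)\subset\langle K_1(y_1),y_2\rangle$. Hence $Z_a=K_1(y_1)\cap K_2(y_2)$ has dimension $r-2$. The same holds for any pair of indices.

Fix $y_1,y_2$, and let $j\ge3$. A general point $y\in V'_j$ is not in the $r$-plane $\langle K_1,K_2\rangle$. But $K_j(y)$ meets both $K_1$ and $K_2$ in dimension $r-2$. Hence $K_j(y)\supset Z_a$. By continuity this holds for every $y$.

The $Z_a$ lie in $Z=\mathbb T_{y_1}V'_1\cap\mathbb T_{y_2}V'_2$, which is disjoint from $\Pi'_x$. The spaces $\langle Z_a,y_1\rangle=K_1$ run through all hyperplanes of $\mathbb T_{y_1}V'_1$ containing $y_1$. So $Z$ has dimension $r-1$ and is spanned by the $Z_a$.

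All tangent spaces of $V'_j$ thus contain $Z$. The projection of $V'_j$ from $Z$ is constant, and $V'_j$ is an open subset of an $r$-plane containing $Z$. By symmetry, all the $V'_j$ are open subsets of $r$-planes, and these contain $Z$.

### 5.3. End of the proof

If $m=1$, no projection was made. The $V_j$ are then open subsets of $r$-planes $L_j$ with a common $(r-1)$-plane. We show that the same holds if $2\le m\le n-2$.

By §5.2, for all $I$, all points $y_i$ and all distinct $j,l\notin I$,
$$\dim\langle V_j,\ y_i\ (i\in I)\rangle=r+m-1,\qquad\dim\langle V_j,V_l,\ y_i\ (i\in I)\rangle=r+m .$$
These are proper subspaces of $\mathbb P^{r+n-1}$. A proper subspace contains at most $n-1$ of the germs, since otherwise it would contain every $\Pi_x$. As $d\ge2n+1$, we can choose the indices $i$ and the points $y_i$ successively so that each one increases the span. Hence $L_j=\langle V_j\rangle$ has dimension $r$, and $\langle L_j,L_l\rangle$ has dimension $r+1$.

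The space $\langle L_1,L_2\rangle$ meets $\Pi_x$ in the line through $y_1$ and $y_2$. As $n\ge3$, it contains no other $L_j$. But $L_j$ meets both $L_1$ and $L_2$ in dimension $r-1$. So $L_j\supset L_1\cap L_2$.

In all cases the $L_j$ contain a common $(r-1)$-plane disjoint from $\Pi_x$. Choose homogeneous coordinates $(w,w')\in\mathbb C^r\times\mathbb C^n$ in which this plane is $\{w'=0\}$. Then $\Pi_x$ is the graph $w=xw'$ of a matrix $x$, and $L_j=\{w'\in\mathbb C\,p_j\}$ for constant vectors $p_j$. So $u_j(x)=xp_j$.

Since $U$ is rational, we may take $p_j=(1,t_j,\dots,t_j^{n-1})$. This proves Theorem 1.7. ∎

## Appendix: properties of uniform spaces

**Lemma A.1.** *Let $M\subset(\mathbb C^s)^e$ be uniform of order $m<e$. If $\lambda\in\mathbb C^e$ satisfies $\lambda M\subset M$, then all the $\lambda_j$ are equal.*

*Proof.* Given $j\neq l$, choose a nonzero $\mu\in M$ vanishing on $m-1$ other indices. Then $\mu_l\neq0$. The vector $(\lambda-\lambda_j)\mu\in M$ vanishes on $m$ indices, so it is zero. Hence $\lambda_l=\lambda_j$. ∎

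The next lemma is a form of Castelnuovo's lemma. In the language of MDS codes it is due to Mirandola and Zémor [MZ]. We include a proof over $\mathbb C$.

**Lemma A.2.** *Let $U,M,M'\subset\mathbb C^d$ be uniform of orders $a\ge2$, $b\ge2$ and $a+b-1\le d-2$, with $UM\subset M'$. Then there are distinct $t_1,\dots,t_d$ and $\alpha,\beta\in(\mathbb C^*)^d$ such that $U=\alpha\mathcal P_{a-1}$ and $M=\beta\mathcal P_{b-1}$.*

*Proof.* Let $|I|=b-2$, and work on the complement of $I$, which has at least $a+3$ elements. Choose a basis $\mu_0,\mu_1$ of $M(-I)$ without zeros there. The ratio $t=\mu_1/\mu_0$ takes distinct values. The space $U_{-1}=U+tU$ lies in $\mu_0^{-1}M'(-I)$, so its dimension is at most $a+1$.

Put $U_0=U$ and $U_{i+1}=U_i\cap t^{-1}U_i$. Since $U_i+tU_i\subset U_{i-1}$,
$$\dim U_i-\dim U_{i+1}\le\dim U_{i-1}-\dim U_i\le1 .$$
So there is $\alpha\neq0$ in $U_{a-1}$, and $\alpha\mathcal P_{a-1}\subset U$. If $\alpha$ had at most $a$ nonzero components, $U$ would contain a vector with only one, which is impossible. Hence $U=\alpha\mathcal P_{a-1}$ on the complement of $I$.

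The corresponding points of $\mathbb P^{a-1}$ thus lie on a rational normal curve, with parameter $\mu_1/\mu_0$. If we change one element of $I$, at least $a+2$ of these points remain, and they determine the curve. So all $d$ points lie on one rational normal curve.

By symmetry, the points of $\mathbb P^{b-1}$ defined by $M$ also lie on a rational normal curve. Off $I$, the ratio $\mu_1/\mu_0$ is a projective parameter for that curve too. The two parametrizations therefore differ by one Möbius transformation, and the lemma follows. ∎
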